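\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\oK}{\overline{\K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Determinantal random partitions and the Giambelli formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Okounkov \cite{O} proved that if a partition $\la$ has weight
$s_\la(x)\,s_\la(y)$, then the correlation functions of the random set
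$\fS(\la)=\{\la_i-i+\frac12\}$ are determinants. In this paper we find the
exact range of validity of this theorem. We replace the two Schur functions by
arbitrary nonzero rational functions $u_\la(x)$ and $v_\la(y)$, and give a
necessary and sufficient condition for the resulting measure to be
determinantal.

\subsection{}

The proof in \cite{O} uses one property of the Schur functions: they are the
coordinates of a decomposable vector in the infinite wedge space. Equivalently,
they satisfy the Giambelli formula
\begin{equation}\label{giam}
u_{(a_1,\dots,a_d\,|\,b_1,\dots,b_d)}=\det\big[u_{(a_i|b_j)}\big]_{i,j=1}^d\,.
\end{equation}
We show in Theorem \ref{t1} that this property is also necessary. Apart from a
degenerate case, in which one factor is a product over the squares of $\la$,
the weights $u_\la(x)v_\la(y)$ are determinantal for all $x,y$ if and only if
both factors, suitably normalized, satisfy \eqref{giam}. No Cauchy identity,
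symmetry, homogeneity, or positivity is assumed. Nothing is assumed about the
kernel or its dependence on $x$ and $y$.

\subsection{Beyond rational functions}

One would like to have the same statement for all analytic functions. It is
false, even for probability measures, see Section \ref{exotic}. The obstruction
is a weak form of the degeneracy above, which we call flatness. If neither
factor is flat, the criterion holds for functions of any kind, see
Theorem \ref{t2}.

\subsection{Uniqueness of the Schur measure}

Every basis of the algebra of symmetric functions, together with its dual
basis, defines a measure on partitions. In Theorem \ref{t3} we prove that,
among all bases which are unitriangular with respect to the monomial basis,
only the Schur basis gives a determinantal measure.

\subsection{Connections and applications}

\subsubsection{Sufficient conditions}
The sufficiency of \eqref{giam} is not new. It follows from the argument of
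\cite{O}, from the block $L$-ensembles of Borodin and Olshanski \cite{BO}, or,
for a bounded number of rows, from Borodin's biorthogonal ensembles \cite{B}.
Later determinantal extensions of the Schur measure, such as \cite{Be,ABPW},
are also built from free fermions. Our contribution is the converse.

\subsubsection{Necessary conditions}
The closest earlier work is that of Gavrilova and Petrov \cite{GP}. Using
Nanson's relation among principal minors, they proved that the Grothendieck
measure with $N=2$, $x_i=y_j=\frac12$, $\beta=-1$ is not determinantal, and they
expected the same for generic parameters. Corollary \ref{c2} confirms this for
every $N\ge2$ and every $\beta\ne0$. For the Macdonald measures \cite{BC}, the
lack of a known determinantal structure is pointed out in
\cite[Section 7.3]{BG}. By Corollary \ref{c1}, for generic $x,y$ there is none
unless $q=t$.

Relations among principal minors were studied in \cite{BR,LS}. We need none of
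them explicitly, only the closedness theorem of Lin and Sturmfels \cite{LS}.

\subsubsection{Integral distances}
The main step of the proof concerns infinite plane sets in which every squared
distance is a function of $x$ times a function of $y$. It is an analog of the
theorem of Anning and Erd\H{o}s \cite{AE} that an infinite set with integral
distances is collinear, although the argument is different.

\section{Determinantal product measures}

\subsection{The criterion}

\subsubsection{Families}

Fix $2\le N\le\infty$ and let $\Y_N$ be the set of partitions with at most $N$
rows. We use Frobenius coordinates $\la=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$, with
arms $a_i\ge0$ and legs $0\le b_i<N$. A \emph{family} is a collection
$(u_\la)_{\la\in\Y_N}$ of nonzero elements of a field containing $\C$, with
$u_\emptyset=1$. For a matrix $A=(A_{ab})$, put $A_\la=\det[A_{a_ib_j}]$.

A family $u$ is \emph{Giambelli} if $u_\la=A_\la$ for some $A$, that is, if
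\eqref{giam} holds. It is \emph{multiplicative} if
$u_\la=\prod_i f_{a_i}g_{b_i}$ for some $f_a,g_b$. Equivalently, $u_\la$ is the
product over the squares of $\la$ of a function of the content.

Given legs $b>b'$, write $u[a,a']$ for the value of $u$ on the partition with
arms $a,a'$ and legs $b,b'$. We call $u$ \emph{flat} if, for some $b>b'$ and some
infinite set $J$ of arms,
\begin{equation}\label{flat}
\frac{u[a_1,a_2]\,u[a_3,a_4]}{u[a_1,a_3]\,u[a_2,a_4]}\in\C
\quad\text{for all distinct $a_1,\dots,a_4\in J$}\,.
\end{equation}
If $u$ is multiplicative and $c_\la\in\C^\times$, then $(c_\la u_\la)$ is flat.

\subsubsection{Definition of the measure}

Let $u$ and $v$ be families in fields $E$ and $F$, which we take to be
algebraically closed. Put
$$
R=E\otimes_\C F\,,\qquad \K=\operatorname{Frac}R\,.
$$
In the \emph{rational case}, $u_\la\in\C(x)$ and $v_\la\in\C(y)$ for two finite or
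countable sets of variables, and $E,F$ are the algebraic closures of these
fields. This includes symmetric functions, viewed as polynomials in the power
sums. With a formal variable $\xi$, set
$$
\fM(\la)=\frac1Z\,\xi^{|\la|}\,u_\la\,v_\la\,,\qquad
Z=\sum_{\la\in\Y_N}\xi^{|\la|}\,u_\la\,v_\la\,.
$$
We say that $\fM$ is \emph{determinantal} if there is a matrix $K$, over some
extension of $\K((\xi))$, such that
$$
\fM\big(\{\la:X\subset\fS(\la)\}\big)=\det\big[K(s,s')\big]_{s,s'\in X}
$$
for all finite $X\subset\Z+\frac12$. The variable $\xi$ serves only to avoid
questions of convergence. Numerical measures are treated in Section \ref{num}.

A \emph{rescaling} replaces $(u_\la,v_\la)$ by $(u_\la/c_\la,\,c_\la v_\la)$, where
$c$ is a family in $\C$. It does not change $\fM$.

\subsubsection{Statement of the results}

\begin{Theorem}\label{t1}
In the rational case, $\fM$ is determinantal if and only if, after a rescaling,
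one of the following holds:
\begin{enumerate}
\item[\rm(i)] both $u$ and $v$ are Giambelli;
\item[\rm(ii)] one of $u,v$ is multiplicative, and the other is a product of two
Giambelli families of algebraic functions of its own variables.
\end{enumerate}
\end{Theorem}

In case (ii) one factor is a determinantal measure by itself, and the other
acts as an external field.

\begin{Theorem}\label{t2}
Let $E$ and $F$ be arbitrary, and suppose that neither $u$ nor $v$ is flat. Then
$\fM$ is determinantal if and only if, after a rescaling, both $u$ and $v$ are
Giambelli.
\end{Theorem}

\subsubsection{Strategy of proof}

We first show that $\fM$ is determinantal exactly when $u_\la v_\la=A_\la B_\la$
for two matrices $A$ and $B$. Each of them may depend on both $x$ and $y$, and the
problem is to separate the variables. A cross-ratio of entries of $A$ has degree
at most $2$ over $\K$. If it lies in $\K$, the variables separate easily. If it
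does not, we find infinitely many points on a circle, and this is incompatible
with the hypotheses of either theorem. The standard algebraic facts that we use
are collected in the Appendix.

\subsection{Weights as principal minors}

\subsubsection{Closedness}

For a square matrix $L$, let $L_X$ be its principal submatrix on a finite set $X$.

\begin{Lemma}\label{l1}
Let $S$ be a countable set. There is a system of polynomial equations over
$\mathbb Q$ in unknowns $\phi(X)$, $X\subset S$ finite, with the following
property. Over any algebraically closed field $\F\supset\C$, its solutions are
exactly the functions $\phi(X)=\det L_X$, where $L$ is a matrix over $\F$.
\end{Lemma}

\begin{proof}
Theorem 1 of \cite{LS} states that the image of the map
$\C^{n^2}\to\C^{2^n}$ sending a matrix to its principal minors is closed. Being
constructible and defined over $\mathbb Q$, the image is cut out by equations over
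$\mathbb Q$. By the Lefschetz principle, the same equations work over $\F$. Take
these equations for all finite subsets of $S$.

If $\phi$ satisfies them, the polynomials $\det L_X-\phi(X)$ generate a proper ideal
of $\F[L_{ss'}]$. The quotient by a maximal ideal containing it is a field of
at most countable dimension over $\F$. Since $\F$ is uncountable and algebraically
closed, this field is $\F$.
\end{proof}

In particular, enlarging $\F$ never helps to find a kernel. If $\F$ has an absolute
value, the class of functions $\det L_X$ is closed under pointwise limits.

\subsubsection{Factorization of the weights}

Let $S=\{s\in\Z+\frac12:s>-N\}$ and
$\Fr\la=\{a_i+\frac12\}\cup\{-b_i-\frac12\}\subset S$. Given weights
$w_\la\in\F$ with $w_\emptyset=1$, put $\phi(\Fr\la)=w_\la$, and put $\phi(X)=0$ for
all other finite $X\subset S$.

\begin{Proposition}\label{p1}
{\rm(a)} Let $\F$ be complete for an absolute value, $\sum|w_\la|<\infty$, and
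$Z=\sum w_\la\ne0$. The measure $w_\la/Z$ is determinantal if and only if
$\phi(X)=\det L_X$ for some $L$.

{\rm(b)} If all $w_\la\ne0$, such an $L$ exists if and only if $w_\la=A_\la B_\la$ for
some matrices $A,B$ over $\F$.
\end{Proposition}

\begin{proof}
(a) The sets $\fS(\la)$ and $\Fr\la$ differ by exchanging particles and holes at the
negative sites. By inclusion-exclusion, this preserves determinantal measures:
one replaces the rows of $K$ at these sites by the rows of $1-K$.

Let $K$ be a kernel for $\Fr\la$, and let finite sets $W$ increase to $S$. The
measure of the event $\Fr\la\cap W=\emptyset$ is $\det(1-K_W)$, and it tends to $1/Z$.
For large $W$ we have
$$
\det\big(K_W(1-K_W)^{-1}\big)_X=
\frac{\fM(\Fr\la\cap W=X)}{\fM(\Fr\la\cap W=\emptyset)}\longrightarrow\phi(X)\,,
$$
and Lemma \ref{l1} gives $L$. Conversely, given $L$, we have $\det(1+L_W)\to Z$.
The principal minors of $L_W(1+L_W)^{-1}$ are the correlation functions of
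$\Fr\la$ conditioned on $\Fr\la\subset W$. They converge, and Lemma \ref{l1} gives $K$.

(b) Suppose that $L$ exists. Its diagonal vanishes. Let $i\ne j$ be sites of the
same sign and $k$ a site of the opposite sign. Then $L_{ik}L_{ki}$ and $L_{jk}L_{kj}$
are nonzero, while
$$
L_{ij}L_{ji}=0\,,\qquad L_{ij}L_{jk}L_{ki}+L_{ji}L_{ik}L_{kj}=0\,.
$$
Hence $L_{ij}=L_{ji}=0$, so that
$L=\left(\begin{smallmatrix}0&A\\-B^t&0\end{smallmatrix}\right)$. For any matrix of
this form, $\det L_X$ equals $A_\la B_\la$ if $X=\Fr\la$ and vanishes otherwise.
\end{proof}

Apply this to the completed algebraic closure of $\K((\xi))$. The multiplicative
factor $\xi^{|\la|}$ can be absorbed into $A$, and Lemma \ref{l1} then lets us work
over $\oK$. So $\fM$ is determinantal if and only if
\begin{equation}\label{AB}
w_\la:=u_\la v_\la=A_\la B_\la\quad\text{for some matrices $A,B$ over $\oK$}\,.
\end{equation}
This proves the ``if'' parts of Theorems \ref{t1} and \ref{t2}.

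\subsubsection{Numerical parameters}\label{num}

Let $u_\la(x)$ and $v_\la(y)$ be rational functions, or analytic functions on
connected domains. Consider the points $(x,y)$ at which the weights $w_\la$ are
defined and absolutely summable with nonzero sum. By Proposition \ref{p1}(a) and
Lemma \ref{l1}, the numerical measure is determinantal exactly when a fixed system
of polynomial equations in the $w_\la$ holds at $(x,y)$. The formal measure is
determinantal exactly when the same system holds identically.

Thus, if $\fM$ is determinantal, so are all the numerical measures. If it is not,
the determinantal points $(x,y)$ lie in the zero set of a nonzero rational,
respectively analytic, function. We then say that the measure is
\emph{generically not determinantal}.

\subsection{Cross-ratios}

\subsubsection{A configuration in the plane}

Assume \eqref{AB}. Fix arms $a\ne a'$ and legs $b>b'$, and consider the cross-ratios
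$$
r=\frac{A_{ab}A_{a'b'}}{A_{ab'}A_{a'b}}\,,\qquad
r'=\frac{B_{ab}B_{a'b'}}{B_{ab'}B_{a'b}}\,.
$$
To every arm $c$ attach the point $(A_{cb}/A_{cb'},\,B_{cb}/B_{cb'})\in\oK^2$, and add
the origin. Define the squared distance between $(z_i,z'_i)$ and $(z_j,z'_j)$ as
$$
d_{ij}=(z_i-z_j)(z'_i-z'_j)\,.
$$
The squared distances from $c$ to the origin and to another arm $c'$ are
\begin{equation}\label{dist}
\frac{w_{(c|b)}}{w_{(c|b')}}\qquad\text{and}\qquad
\frac{w[c,c']}{w_{(c|b')}\,w_{(c'|b')}}\,.
\end{equation}
They lie in the group $G=E^\times F^\times$. In the rational case they lie in
$G_0=\C(x)^\times\C(y)^\times$. This remains true after we scale the two coordinates
so that the point $a'$ becomes $(1,1)$. Number the resulting points
$P_i=(z_i,z'_i)$, $i\ge0$, so that
$$
P_0=(0,0)\,,\qquad P_1=(1,1)\,,\qquad P_2=(r,r')\,.
$$
The $z_i$ are pairwise distinct, and so are the $z'_i$. We have
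\begin{equation}\label{sym}
z_iz'_i=d_{0i}\,,\quad z_i+z'_i=1+d_{0i}-d_{1i}\,,\quad
z_iz'_j+z_jz'_i=d_{0i}+d_{0j}-d_{ij}\,.
\end{equation}

\subsubsection{The case $r\in\K$}\label{split}

Observe that
\begin{equation}\label{unit}
\zeta\in G\ \text{ and }\ 1-\zeta\in G\quad\Longrightarrow\quad\zeta\in E\cup F\,.
\end{equation}
Indeed, if $e\otimes f+e'\otimes f'=1\otimes1$, then $e,e'$ or $f,f'$ are proportional
over $\C$, since the sum has rank one. The proportional pair then consists of
constants.

Suppose that $r\in\K$. By \eqref{sym}, $r$ and $r'$ lie in $\K$ and are integral over
$R$, so they lie in $R$ by (A2). The products $rr'$ and $(1-r)(1-r')$ are in $G$.
Hence $r$ and $1-r$ belong to $R^\times=G$, and therefore $r\in E\cup F$.

\subsubsection{The case $r\notin\K$}

Now $\delta=(r-r')^2\in R$ is not a square in $\K$. By \eqref{sym}, the products
$(z_i-z'_i)(r-r')$ lie in $R$. Therefore
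$$
z_i=\sigma_i+\tau_i\sqrt\delta\,,\qquad z'_i=\sigma_i-\tau_i\sqrt\delta\,,\qquad
\sigma_i,\tau_i\in\K\,,\quad\tau_2\ne0\,.
$$

\begin{Lemma}\label{l2}
There is a valuation $\nu:\K^\times\to\Z$, trivial on $E$ and on $F$, for which
$\nu(\delta)$ is odd.
\end{Lemma}

\begin{proof}
Choose smooth irreducible affine varieties $X,Y$ with $\C[X]\subset E$,
$\C[Y]\subset F$, and $\delta\in\C[X\times Y]$. A prime divisor that fails to dominate
one of the factors has the form $D\times Y$ or $X\times D$. After shrinking $X$ and
$Y$, every component of the divisor of $\delta$ dominates both.

Suppose that all multiplicities are even. Then $\sqrt\delta$ defines an unramified
double cover of $X\times Y$. By the K\"unneth formula for $H^1(\,\cdot\,,\Z/2)$ and
the Riemann existence theorem, this cover splits over a product $X'\times Y'$ of
connected finite covers. As $E$ and $F$ are algebraically closed, $\delta$ is then a
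square in $\K$, a contradiction.

So some component has odd multiplicity. Its valuation is trivial on $\C(X)$ and
$\C(Y)$. Adjoin transcendence bases of $E/\C(X)$ and $F/\C(Y)$ and take the Gauss
extension. It is trivial on the resulting subfields $E_1\subset E$ and $F_1\subset F$.
The field $\K$ is now obtained by adjoining roots of separable polynomials over
$E_1$ and over $F_1$. By (A3), this does not change the value group.
\end{proof}

In our coordinates, circles and lines are graphs of fractional linear maps. The
analog of the Anning--Erd\H{o}s theorem is the following

\begin{Proposition}\label{p2}
If $r\notin\K$, there is $g\in PGL_2(\oK)$ such that $z'_j=g(z_j)$ for infinitely
many $j$.
\end{Proposition}

\subsection{Proof of Proposition \ref{p2}}

The idea is to move a point in the Zariski closure of the configuration until
its squared distance to $P_m$ vanishes. The form $\sigma^2-\delta\tau^2$ will turn out
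to remain anisotropic, so this can happen only at $P_m$ itself.

\subsubsection{A generic point}

Fix a nonprincipal ultrafilter on the set of indices $i$, and denote ultrapowers by
hats. All of them lie in the ultrapower of $\oK$, which is algebraically closed.
The sequences $z_i,z'_i,\sigma_i,\tau_i$ define elements $z,z',\sigma,\tau$. Both $z$ and
$z'$ are transcendental over $\oK$, because their terms are distinct. For every $m$,
\begin{equation}\label{Dm}
(z-z_m)(z'-z'_m)=(\sigma-\sigma_m)^2-\delta(\tau-\tau_m)^2=e_mf_m\,,
\end{equation}
with $e_m\in\wh E^\times$ and $f_m\in\wh F^\times$.

By \L o\'s's theorem, $\wh E$ and $\wh F$ are linearly disjoint over $\wh\C$, while $\K$
and $\wh\C$ are linearly disjoint over $\C$. Let $T$ be the union of transcendence bases
of $\wh\C/\C$, of $\wh E/E\wh\C$, and of $\wh F/F\wh\C$. It follows that $T$ is
algebraically independent over $\K$. Each $e_m$ is algebraic over $E(T)$, and each
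$f_m$ is algebraic over $F(T)$.

Choose a generator $\alpha$ of $E(T)(e_0,e_1,e_2)$ over $E(T)$ which is integral over
$E[T]$. Let $\Delta_1\in E[T]$ be the discriminant of its minimal polynomial. Define
$\beta$ and $\Delta_2\in F[T]$ in the same way from $f_0,f_1,f_2$, and put
$$
\M=\K(T)(\alpha,\beta)\,,\qquad\Delta=\Delta_1\Delta_2\,.
$$
The differences of the equations \eqref{Dm} for $m=0,1,2$ are linear in $\sigma$ and
$\tau$. Since $\tau_2\ne0$, they show that $\sigma,\tau\in\M$.

\subsubsection{Residue fields}\label{res}

Let $\pi\in\K[T]$ be irreducible, taken up to a scalar. A \emph{valuation above $\pi$}
is an extension of the $\pi$-adic valuation to the algebraic closure of $\K(T)$. Call
$\pi$ \emph{pure} if it can be chosen in $E[T]$ or in $F[T]$. Since $E$ and $F$ are
algebraically closed, all irreducible factors of a nonzero element of $E[T]$ or $F[T]$
are pure.

We claim that, for all but finitely many pure $\pi$, the element $\delta$ is not a square
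in the residue field of $\M$ at any valuation above $\pi$.

Let $\cO$ and $\kappa$ be the ring and the residue field of the valuation $\nu$ from
Lemma \ref{l2}. Both $E$ and $F$ embed in $\cO$ and in $\kappa$, so the reduction
$\bar\Delta\in\kappa[T]$ is nonzero. By symmetry, assume that $\pi\in E[T]$. Its reduction
$\bar\pi$ is irreducible, and different $\pi$ have nonproportional reductions. After
discarding finitely many $\pi$, we have $\bar\pi\nmid\bar\Delta$.

The ring $\cO[T]/(\pi)=\cO\otimes_E\big(E[T]/(\pi)\big)$ is a free $\cO$-module, and its
reduction $\kappa[T]/(\bar\pi)$ is a domain. So the order of divisibility by a
uniformizer of $\cO$ is a valuation on it. This extends $\nu$ to
$$
\K_\pi=\operatorname{Frac}\big(\K[T]/(\pi)\big)\,,
$$
with the same value group and with $\nu(\Delta)=0$. In particular, $\pi\nmid\Delta$.

By (A3) for the $\pi$-adic valuation, the residue field of $\M$ is generated over
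$\K_\pi$ by the residues of $\alpha$ and $\beta$. By (A3) for $\nu$, the valuation $\nu$ extends
to this field with the same value group. Since $\nu(\delta)$ is odd, the claim follows.

\subsubsection{Zeros of the distance}

Let $\Pi$ be the finite set consisting of the discarded $\pi$ and of those above which
$\sigma$ or $\tau$ has a pole. It does not depend on $m$. Let $\mu$ be a valuation above
some $\pi\notin\Pi$. We claim that for every $m$
\begin{equation}\label{zeros}
\mu(z-z_m)>0\quad\Longleftrightarrow\quad\mu(z'-z'_m)>0\,.
\end{equation}
If either inequality holds, then $\mu(e_mf_m)>0$, say $\mu(e_m)>0$. So some nonzero
coefficient of the minimal polynomial of $e_m$ over $E(T)$ is not a $\pi$-adic unit, and
$\pi$ is pure. In the residue field of $\M$ we have
$(\sigma-\sigma_m)^2=\delta(\tau-\tau_m)^2$. By Section \ref{res}, both sides vanish, which
gives both inequalities.

\subsubsection{The circle}

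Choose a finite $T_0\subset T$ such that $\sigma,\tau$ are algebraic over $\K(T_0)$ and
$\Pi\subset\K[T_0]$. Remove the hypersurfaces $\pi=0$, $\pi\in\Pi$, from the affine space
over $\oK$ with coordinates $T_0$. Let $V$ be the normalization of the complement in the
field $\oK(T_0,\sigma,\tau)$. Then $z$ and $z'$ are nonconstant regular functions on $V$.
Every prime divisor of $V$ comes from a valuation above some $\pi\notin\Pi$. By
\eqref{zeros}, the functions $z-z_m$ and $z'-z'_m$ have the same zero set on $V$.

The image of $(z,z'):V\to\oK^2$ contains a dense open subset $\Gamma^\circ$ of its
irreducible closure $\Gamma$. Each of the infinitely many lines $z=z_m$ meets
$\Gamma^\circ$ in at most one point, namely $P_m$. Hence $\Gamma$ is a curve on which $z$
has degree one. The same holds for $z'$, so $z'=g(z)$ with $g\in PGL_2(\oK)$. This
equation in the ultrapower holds for infinitely many indices. \qed

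\subsection{Separation of variables}

\subsubsection{Excluding the case $r\notin\K$}

\begin{Proposition}\label{p3}
If $r\notin\K$, then $u$ or $v$ is flat. In the rational case, $r\in\K$.
\end{Proposition}

\begin{proof}
Suppose that $r\notin\K$, and let $J$ be the infinite set of indices from
Proposition \ref{p2}. Add the point $(\infty,\infty)$ to the configuration. Apply
fractional linear maps to the two coordinates so that three points of $J$ become
$(0,0)$, $(1,1)$, $(\infty,\infty)$. Call the new coordinates $(\zeta_i,\zeta'_i)$. The new
squared distances between finite points are Laurent monomials in the old ones, so
they still lie in $G$, or in $G_0$ in the rational case.

Remove these three points and the index $0$ from $J$. For $j\in J$ we have
$\zeta'_j=\zeta_j$, so $\zeta_j^2$ and $(1-\zeta_j)^2$ lie in $G$. The group $G$ is closed under
square roots, and \eqref{unit} gives $\zeta_j\in E\cup F$. Passing to an infinite subset,
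and using the symmetry between $u$ and $v$, we may assume that
$$
\zeta_j\in E\,,\qquad j\in J\,.
$$
By \eqref{dist}, the ratio \eqref{flat} formed from $w$ and four arms in $J$ is the square
of a cross-ratio of the $\zeta_j$. So the same ratio formed from $v$ lies in
$E\cap F=\C$, and $v$ is flat.

Now consider the rational case. The identity $2\zeta_j=1+\zeta_j^2-(1-\zeta_j)^2$ shows that
$\zeta_j\in E\cap(\C(x)\otimes\C(y))=\C(x)$. Since $r$ is a cross-ratio of four of the
$\zeta_i$, some finite point $(\zeta,\zeta')$ of the configuration has $\zeta\notin\K$. Put
$Q(s)=(s-\zeta)(s-\zeta')$. The values $Q(0)=ef$, $Q(1)=\tilde e\tilde f$, and $Q(\zeta_j)$ all
lie in $G_0$, so they are tensors of rank one. We have
$$
Q(s)=s(s-1)+(1-s)\,ef+s\,\tilde e\tilde f\,.
$$

Suppose that $1,f,\tilde f$ are linearly independent over $\C$. Then the rank condition
makes $e/\zeta_j$ and $\tilde e/(\zeta_j-1)$ constant. For $j\ne l$, both $\zeta_j/\zeta_l$ and
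$(\zeta_j-1)/(\zeta_l-1)$ are then constant, which forces $\zeta_l\in\C$. Hence
$e,\tilde e\in\C$, so $Q\in F[s]$ and $\zeta\in F$, a contradiction.

Therefore $Q=Q_1+\psi Q_2$, where $\psi\in\C(y)$ and $Q_1,Q_2\in\C(x)[s]$, with $Q_1$ monic
quadratic and $\deg Q_2\le1$. Since $\zeta\notin E$, we have $\psi\notin\C$ and $Q_2\ne0$. For all
but at most one $j\in J$, the rank condition gives
$$
Q_1(\zeta_j)+c_j\,Q_2(\zeta_j)=0\,,\qquad c_j\in\C\,.
$$
Each value $c_j$ occurs at most twice. So the discriminant $D(c)\in\C(x)[c]$ of
$Q_1+cQ_2$ is a square in $\C(x)$ for infinitely many $c\in\C$. On the other hand,
$D(\psi)$ is not a square in $\K$.

Up to a square in $\C(x,c)$, write $D=D_1(c)\,D_2(x,c)$, where $D_2$ is a squarefree
polynomial with no nonconstant factors in $\C[c]$. If $D_2$ involved a variable $x_k$, its
leading coefficient and its discriminant in $x_k$ would remain nonzero for all but
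finitely many $c\in\C$. Then $D(c)$ would be a square only finitely often. So $D_2$ is
constant. But $D_1(\psi)$ is a square in $F$, and hence $D(\psi)$ is a square in $\K$, a
contradiction.
\end{proof}

\subsubsection{End of the proof of Theorems \ref{t1} and \ref{t2}}

Under the hypotheses of either theorem, Proposition \ref{p3} and Section \ref{split}
show that every cross-ratio of $A$ lies in $E\cup F$. Put
$$
\tilde A_{ab}=\frac{A_{ab}A_{00}}{A_{a0}A_{0b}}\,.
$$
The entries of $\tilde A$ lie in $E\cup F$. So do its cross-ratios, and the ratios of two
entries in one row or one column.

We claim that $\tilde A$ is a matrix over $E$ or a matrix over $F$. Otherwise there are
entries $\tilde A_{ab}\in E\setminus\C$ and $\tilde A_{a'b'}\in F\setminus\C$. A product or ratio of
nonconstant elements of $E$ and $F$ never lies in $E\cup F$. Hence $a\ne a'$, $b\ne b'$, and
both $\tilde A_{ab'}$ and $\tilde A_{a'b}$ are constant. Then the cross-ratio of these four
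entries is not in $E\cup F$, a contradiction. The same argument applies to $\tilde B$.

Introduce the multiplicative family
$u^\circ_\la=\prod_i u_{(a_i|0)}u_{(0|b_i)}/u_{(0|0)}$, and define $v^\circ$ similarly. Then
\eqref{AB} becomes
$$
u_\la v_\la=u^\circ_\la\,v^\circ_\la\,\tilde A_\la\,\tilde B_\la\,.
$$
Up to symmetry there are two cases. If $\tilde A$ is over $E$ and $\tilde B$ is over $F$, then
$$
c_\la=\frac{u_\la}{u^\circ_\la\tilde A_\la}=\frac{v^\circ_\la\tilde B_\la}{v_\la}\in E\cap F=\C\,,
$$
and rescaling by $c$ gives (i). If both are over $E$, then
$c_\la=v^\circ_\la/v_\la\in E\cap F$, and rescaling by $c$ gives (ii). In the second case $v$ is
flat, so it does not occur in Theorem \ref{t2}. \qed

\subsection{Remarks}

\subsubsection{Theorem \ref{t1} fails for algebraic functions}\label{exotic}

Let $x,y\in(0,1)$, and choose distinct integers $c_s\ge2$ for $s\in S\setminus\{\frac12\}$. Put
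$$
z_s=z'_s=\sqrt{x+c_s}\quad(s\ne\tfrac12)\,,\qquad z_{1/2}=-z'_{1/2}=\sqrt{x+y}\,.
$$
The squared distance $d_{ss'}$ depends only on $x$ when $s,s'\ne\frac12$, while
$$
d_{s,1/2}=c_s-y
$$
depends only on $y$. Let $A_{ab}=\epsilon_a\epsilon_b/(z_{a+1/2}-z_{-b-1/2})$, and define $B$ in the
same way from $z'$. By Cauchy's determinant formula,
$$
A_\la B_\la=\prod_i\epsilon_{a_i}^2\epsilon_{b_i}^2
\prod_{\substack{s,s'\in\Fr\la\\ s<s'}}d_{ss'}^{\,\sgn(ss')}=u_\la(x)\,v_\la(y)\,.
$$
These weights are positive, and they are summable if the constants $\epsilon_a>0$ decrease
fast enough. So they define determinantal probability measures.

Neither (i) nor (ii) holds. Indeed, by \eqref{sym} the weights determine the unordered pair
$\{r,r'\}$, and in cases (i) and (ii) this pair lies in $\K$. Here, for $a=0$, the cross-ratio
$r$ is a nondegenerate fractional linear function of $\sqrt{x+y}$ over $E$. But
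$\sqrt{x+y}\notin\K$, because algebraic functions of $x$ alone or of $y$ alone do not branch at
a generic point of the line $x+y=0$.

Thus rationality cannot be dropped from Theorem \ref{t1}. In this example $v$ is flat. We do
not classify the pairs which are not rational and have a flat factor.

\subsubsection{The support}

Some assumption on the support is needed. For $N=1$, every family has the form
$A_\la B_\la$. The same is true for partitions inside the $2\times2$ square, since $rr'$ and
$(1-r)(1-r')$ can be prescribed arbitrarily.

\section{Measures built from symmetric functions}

We follow the notation of \cite{M}. In case (ii) of Theorem \ref{t1}, one of the ratios
\begin{equation}\label{ratio}
\frac{u_{(2,2)}}{u_{(2,1)}\,u_{(1)}}\,,\qquad\frac{v_{(2,2)}}{v_{(2,1)}\,v_{(1)}}
\end{equation}
is constant. This will rule out case (ii) in all our applications.

\subsection{A characterization of the Schur measure}

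\subsubsection{Triangular bases}

Let $u_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu$, where $<$ is the dominance order and the
$c_{\la\mu}\in\C$ are arbitrary. Given $\kappa_1,\kappa_2,\ldots\in\C^\times$, define the dual basis
$v_\la$ by
$$
\sum_\la u_\la(x)\,v_\la(y)=\exp\sum_{k\ge1}\frac{\kappa_k}k\,p_k(x)\,p_k(y)\,.
$$

\begin{Theorem}\label{t3}
The measure with weights $u_\la(x)\,v_\la(y)$ is determinantal if and only if $u_\la=s_\la$
for all $\la$. In that case it is a Schur measure.
\end{Theorem}

Scaling the $p_k(y)$, we may assume that all $\kappa_k=1$. The ``if'' part is then the theorem
of \cite{O}. For the converse, note that $v_\la$ is $h_\la$ plus a combination of $h_\mu$ with
$\mu>\la$. In two variables $u_{(2,2)}=e_2^2$, while $v_{(2,2)}$ contains the monomial $h_2^2$.
Neither is divisible by $p_1$, so the ratios \eqref{ratio} are not constant.

By Theorem \ref{t1}, we may rescale so that $u$ and $v$ are Giambelli. They remain dual and
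triangular, with nonzero diagonal coefficients. We are still free to rescale by
multiplicative families. Using the arms, we arrange that $v_{(l)}=h_l$ for all $l$.

Let $n\ge2$, and assume that $v_\la=s_\la$ for $\ell(\la)<n$. We shall show that
$v_\la=\gamma s_\la$ for $\ell(\la)=n$, with one constant $\gamma\ne0$. Rescaling the leg $n-1$ then
makes $\gamma=1$. By induction and duality, the original $u_\la$ is proportional to $s_\la$,
and hence equal to it.

\subsubsection{A deformed Jacobi--Trudi formula}

For $\ell(\la)\le n$ and $l_i=\la_i+n-i$, we have
\begin{equation}\label{JT}
v_\la=\det\big[\,h_{l_i-n+1},\ \dots,\ h_{l_i-1},\ f_{l_i}\,\big]_{i=1}^n\,,
\end{equation}
where $f_0=1$, $f_l=0$ for $0<l<n$, and $f_l=(-1)^{n-1}v_{(l-n\,|\,n-1)}$ for $l\ge n$. Indeed, the
two sides agree on hooks, and both satisfy \eqref{giam} by (A1).

By \emph{degree} we mean the total degree in the generators $h_1,h_2,\dots$, and by
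\emph{weight} the usual grading. Triangularity gives $\deg v_\la\le\ell(\la)$. So $f_l$ has
weight $l$, and $d=\max_l\deg f_l$ is finite.

Suppose that $d\ge2$. Let $f^+_l$ be the component of $f_l$ of degree $d$. Put $h^+_l=h_l$ for
$l\ge1$ and $h^+_l=0$ otherwise. The components of degree $d+n-1$ of all determinants
\eqref{JT} vanish. The columns $(h^+_{l-j})_{l\ge0}$, $0<j<n$, are linearly independent, so
$$
f^+_l=\sum_{j=1}^{n-1}g_j\,h^+_{l-j}\qquad\text{for all $l$}\,,
$$
with unique rational functions $g_j$, homogeneous of degree $d-1$ and weight $j$.

Apply Cramer's rule to $n-1$ consecutive values $l\ge n$. The denominator of $g_j$ divides
the corresponding Toeplitz determinant. Two distant blocks give determinants in disjoint
sets of variables, so the $g_j$ are polynomials. Replacing $f_l$ by $f_l-\sum_jg_jh_{l-j}$
lowers $d$ and changes neither $f_0$ nor \eqref{JT}.

We may therefore assume that $d\le1$, that is,
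$$
f_l=\gamma_l\,h_l\,,\qquad\gamma_l\in\C\,.
$$
The coefficient of $h_\la$ in \eqref{JT} is $\gamma_{\la_n}$. Hence all $\gamma_l$ are nonzero, and
the coefficient of $m_\la$ in $u_\la$ is $1/\gamma_{\la_n}$.

\subsubsection{A Pl\"ucker relation for the dual basis}

Fix $k\ge2$ and put $\rho=\gamma_k/\gamma_{k-1}$. For $k\ge a\ge b\ge k-2$, let $[a,b]$ denote the
partition $(k^{n-2},a,b)$. By (A1),
\begin{equation}\label{pl}
u_{[k-2,k-2]}\,u_{[k,k]}-u_{[k-1,k-2]}\,u_{[k,k-1]}+u_{[k,k-2]}\,u_{[k-1,k-1]}=0\,.
\end{equation}
Modulo $h_{k+1},h_{k+2},\dots$, formula \eqref{JT} gives
$$
v_{[k-1,k-1]}\equiv h_k^{n-2}\big(\gamma_{k-1}h_{k-1}^2-\gamma_kh_kh_{k-2}\big)\,.
$$
This function is orthogonal to $u_{[k,k-2]}$, which involves only $m_\mu$ with $\mu_1\le k$. So
the coefficient of $m_{[k-1,k-1]}$ in $u_{[k,k-2]}$ is $\rho/\gamma_{k-2}$.

Restrict to $n$ variables. Each factor in \eqref{pl} has degree at most $k$ in each $x_i$, so
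the coefficients of $(x_1\cdots x_{n-2})^k$ in these factors satisfy the same relation. In
these coefficients set $x_{n-1}x_n=1$ and $x_{n-1}+x_n=s$. By triangularity,
$$
u_{[b,b]}\mapsto\frac1{\gamma_b}\,,\qquad u_{[b+1,b]}\mapsto\frac s{\gamma_b}\,,\qquad
u_{[k,k-2]}\mapsto\frac{s^2-2+\rho}{\gamma_{k-2}}\,.
$$
After multiplication by $\gamma_{k-2}\gamma_{k-1}$, relation \eqref{pl} becomes
$$
\rho^{-1}-s^2+(s^2-2+\rho)=0\,,
$$
whence $\rho=1$. Thus $\gamma_1=\gamma_2=\cdots$. If $\ell(\la)=n$, then all $l_i\ge1$, and \eqref{JT}
reads $v_\la=\gamma_1s_\la$. This completes the proof of Theorem \ref{t3}. \qed

\subsection{Finitely many variables}

\subsubsection{A three-term test}

Suppose that we are in the rational case and that neither ratio \eqref{ratio} is constant. By
Theorem \ref{t1}, the measure can be determinantal only if
\begin{equation}\label{test}
u_{(a,a'|b,b')}\,,\qquad u_{(a|b)}\,u_{(a'|b')}\,,\qquad u_{(a|b')}\,u_{(a'|b)}
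\end{equation}
satisfy a linear relation with nonzero constant coefficients, for all $a>a'$ and $b>b'$. For
polynomials, such a relation survives the substitution $x_3=x_4=\dots=0$.

\subsubsection{Macdonald and Jack measures}

Let $u_\la=P_\la(x_1,\dots,x_N)$ and $v_\la=Q_\la(y_1,\dots,y_N)$ be the Macdonald polynomials, with
$|q|,|t|<1$. Recall that $Q_\la$ is a nonzero multiple of $P_\la$. In two variables we have
\cite[Chapter VI]{M}
$$
P_{(a,b)}=e_2^b\,P_{(a-b)}\,,\qquad P_{(2)}=e_1^2+(c_2-2)\,e_2\,,\qquad
P_{(3)}=e_1^3+(c_3-3)\,e_1e_2\,,
$$
where $c_k=\frac{(1-q^k)(1-t)}{(1-q)(1-q^{k-1}t)}$. The ratios \eqref{ratio} restrict to multiples
of $e_2/e_1^2$, so they are not constant. For the partition $(3,3)=(2,1\,|\,1,0)$, the three
terms \eqref{test} are $e_2^3$, $e_2P_{(2)}^2$, and $e_1e_2P_{(3)}$. Comparing the coefficients of
$e_1^4e_2$ and $e_1^2e_2^2$, we see that a relation requires the vanishing of
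$$
2c_2-c_3-1=\frac{(q-t)(1-q)(1+qt)}{(1-qt)(1-q^2t)}\,.
$$
For Jack polynomials with parameter $\theta>0$, we have $c_k=k\theta/(k-1+\theta)$, and the same
quantity equals $2(\theta-1)/((\theta+1)(\theta+2))$. We obtain

\begin{Corollary}\label{c1}
For every $2\le N\le\infty$, the Macdonald measure with $q\ne t$ and the Jack measure with
$\theta\ne1$ are generically not determinantal. This includes the Hall--Littlewood measures with
$t\ne0$ and the $q$-Whittaker measures with $q\ne0$.
\end{Corollary}

\subsubsection{Grothendieck measures}

The measure of \cite{GP} corresponds to
$$
u_\la=\frac{\det\big[x_i^{\la_j+N-j}(1-\beta x_i)^{j-1}\big]}{\prod_{i<j}(x_i-x_j)}\,,\qquad
v_\la=\frac{\det\big[y_i^{\la_j}(y_i-\beta)^{N-j}\big]}{\prod_{i<j}(y_i-y_j)}\,.
$$
The top homogeneous component of $v_\la$ is $s_\la$, so the second ratio \eqref{ratio} is not
constant. Setting $x_3=\dots=x_N=0$ gives
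$u_{(a,b)}=e_2^b\,(h_{a-b}-\beta e_2h_{a-b-1})$. For $\beta\ne0$, the polynomials $u_{(2,2)}$,
$u_{(2)}u_{(1,1)}$, and $u_{(2,1)}u_{(1)}$ then have degrees $4$, $5$, and $6$ in $x_1,x_2$. So the
first ratio \eqref{ratio} is not constant, and the test fails for $(2,2)=(1,0\,|\,1,0)$. This
gives the statement expected in \cite[Section 1.3]{GP}.

\begin{Corollary}\label{c2}
For every finite $N\ge2$ and every $\beta\ne0$, the Grothendieck measure is generically not
determinantal.
\end{Corollary}

\appendix

\section{Summary of standard facts}

\subsubsection*{(A1) Giambelli formula and Pl\"ucker relations}
Let $C$ be a matrix with $n$ columns and with rows indexed by $l\ge0$. For $\ell(\la)\le n$, let
$C(\la)$ be its minor in the rows $\la_i+n-i$, $i=1,\dots,n$. If $C(\emptyset)=1$, the minors
$C(\la)$ satisfy \eqref{giam}, see \cite[I.3, Examples]{M}. Since the values on hooks can be
prescribed freely, every solution of \eqref{giam} on $\Y_n$ arises in this way. In particular,
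it satisfies the three-term Pl\"ucker relations. Relation \eqref{pl} is the one for the rows
$k-2,\dots,k+1$.

\subsubsection*{(A2) Tensor products of fields}
The ring $R=E\otimes_\C F$ is a directed union of rings $\C[X\times Y]$, with $X$ and $Y$ smooth
irreducible affine varieties. Hence it is an integrally closed domain. By Rosenlicht's theorem
\cite{R}, an invertible regular function on a product of irreducible varieties is a product of
functions on the factors. Hence $R^\times=E^\times F^\times$.

\subsubsection*{(A3) Unramified extensions}
Adjoin to a discretely valued field a root $\alpha$ of a monic polynomial whose coefficients are
integral and whose discriminant is a unit. Then every extension of the valuation has the same
value group, and its residue field is generated over the old one by the residue of $\alpha$,
see \cite[Chapters I and III]{S}.

\begin{thebibliography}{99}

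\bibitem{ABPW} A.~Aggarwal, A.~Borodin, L.~Petrov, and M.~Wheeler,
\emph{Free fermion six vertex model: symmetric functions and random domino tilings},
Selecta Math. \textbf{29} (2023).

\bibitem{AE} N.~Anning and P.~Erd\H{o}s, \emph{Integral distances},
Bull. Amer. Math. Soc. \textbf{51} (1945), 598--600.

\bibitem{Be} D.~Betea, \emph{Correlations for symplectic and orthogonal Schur measures},
arXiv:1804.08495.

\bibitem{B} A.~Borodin, \emph{Biorthogonal ensembles},
Nuclear Phys. B \textbf{536} (1999), 704--732.

\bibitem{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes}, arXiv:1111.4408.

\bibitem{BG} A.~Borodin and V.~Gorin, \emph{Lectures on integrable probability},
arXiv:1212.3351.

\bibitem{BO} A.~Borodin and G.~Olshanski,
\emph{Distributions on partitions, point processes, and the hypergeometric kernel},
arXiv:math/9904010.

\bibitem{BR} A.~Borodin and E.~Rains,
\emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs},
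J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{GP} S.~Gavrilova and L.~Petrov,
\emph{Tilted biorthogonal ensembles, Grothendieck random partitions, and determinantal tests},
arXiv:2305.17747.

\bibitem{LS} S.~Lin and B.~Sturmfels,
\emph{Polynomial relations among principal minors of a $4\times4$-matrix},
arXiv:0812.0601.

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{O} A.~Okounkov, \emph{Infinite wedge and random partitions},
Selecta Math. \textbf{7} (2001), 57--81, arXiv:math/9907127.

\bibitem{R} M.~Rosenlicht, \emph{Toroidal algebraic groups},
Proc. Amer. Math. Soc. \textbf{12} (1961), 984--988.

\bibitem{S} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}

\end{document}
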